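\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{dis}[lem]{Discussion}
\newtheorem{exam}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rr}{\mathfrak r}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Quasi-Gorenstein extended Rees algebras]{The Gorenstein property of\\ quasi-Gorenstein extended Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

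\begin{abstract}
Let $I$ be an $\m$-primary ideal of a $d$-dimensional Gorenstein local ring $(R,\m)$, and assume that $I$ has a $d$-generated reduction. Heinzer, Kim and Ulrich characterized the quasi-Gorenstein property of $R[It,t^{-1}]$ by colon ideals and asked whether it implies the Gorenstein property. We determine all rings $R$ over which it does. If $d\ge 3$, there is a counterexample of reduction number two in every $R$, even if $R$ is regular. If $d=2$, the implication holds if and only if either $\overline{J^2}\subseteq J$ for every parameter ideal $J$, or $\widehat R$ is a simple elliptic singularity satisfying a condition that is automatic outside residue characteristic two. For every $d\ge2$ we also give counterexamples with $I=\m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Gorenstein local ring of dimension $d>0$ with residue field $k$, and let $I\subseteq\m$ be an ideal of height $g>0$. We study two graded rings attached to $I$:
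\begin{enumerate}
\item the extended Rees algebra $B=R[It,t^{-1}]=\bigoplus_{i\in\Z}I^it^i$, where $I^i=R$ for $i\le0$, and
\item the associated graded ring $G(I)=B/t^{-1}B$.
\end{enumerate}
Each is Cohen-Macaulay, or Gorenstein, precisely when the other is. One calls $B$ {\em quasi-Gorenstein with {\bf a}-invariant} $a$ if its graded canonical module $\omega_B$ is isomorphic to $B(a)$.

Assume that $I$ has a reduction $J$ generated by $g$ elements, and let $r=r_J(I)$ be the least integer $r\geq 0$ with $I^{r+1}=JI^r$. Fix $n\ge r$. Heinzer, Kim and Ulrich prove in \cite[Thm.4.1]{HKU1} that $B$ is quasi-Gorenstein with {\bf a}-invariant $a$ if and only if
\begin{equation}\label{colon}
J^i:I^n=I^{i+a-n+g-1}\quad\text{for every } i\in\Z .
\end{equation}
In this case $a\le r-g+1$, with equality if $B$ is Cohen-Macaulay \cite[Rem.4.4]{HKU1}. They ask in \cite[Question 4.11]{HKU1} whether (\ref{colon}) is in fact a criterion for $G(I)$ to be Gorenstein. Let us say that $R$ has {\em property} (Q) if, for every $\m$-primary ideal $I$ with a $d$-generated reduction, $B$ is Gorenstein as soon as it is quasi-Gorenstein. Such a reduction always exists when $k$ is infinite.

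Property (Q) holds if $d=1$, and if $d=2$ and $R$ is pseudo-rational \cite[Cor.4.5 and Cor.4.12]{HKU1}. Y.~Kim \cite[Section 3]{K} answers the question affirmatively for monomial ideals of finite colength with a $d$-generated monomial reduction, and for $\m$-primary almost complete intersections with $I^r\not\subseteq J$. Quasi-Gorenstein extended Rees algebras of filtrations are studied in \cite{HKU2} and \cite{E}. The non-Gorenstein example of Huckaba and Huneke \cite[Ex.4.7]{HH} concerns a prime ideal of height two in a five-dimensional ring and lies outside the setting of the question. To our knowledge the question has remained open.

We answer it negatively and determine exactly how far the criterion extends. In Theorem \ref{main} we prove that $R$ has property (Q) if and only if one of the following holds:

\smallskip
$\bullet$ $d=1$;

$\bullet$ $d=2$ and $\overline{J^2}\subseteq J$ for every parameter ideal $J$, where the bar denotes integral closure;

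$\bullet$ $d=2$, $\widehat R$ is simple elliptic, and its exceptional curve has no null quotient.
\smallskip

\noindent Here a complete two-dimensional Gorenstein local ring is {\em simple elliptic} if it is normal and the exceptional locus of its minimal resolution is a regular irreducible curve $F$ with $\omega_F\cong\OO_F$. A {\em null quotient} of $F$ is a $k$-morphism $F\to F'$ of degree two onto a regular curve such that $H^1(\OO_{F'})\neq0$ and the map $H^1(\OO_{F'})\to H^1(\OO_F)$ is zero. There is no null quotient if $\operatorname{char}k\ne2$, and there is always one if $k$ is perfect of characteristic two. The classification requires no assumption on $k$, and $R$ need not be reduced or contain a field.

Theorem \ref{explicit} gives an explicit counterexample in $k[x,y,z]_{(x,y,z)}$. In Theorem \ref{high} we transport it to every Gorenstein local ring and every height $g\ge3$. Proposition \ref{maximal} shows that the answer stays negative if one requires $I=\m$ and $I^r\not\subseteq J$. Sections 4 and 5 treat dimension two.

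Several of our tools come from elsewhere. Lemma \ref{glue} is a form of Reid's description of the dualizing sheaf of a glued variety \cite[Thm.2.6]{R}. The sequence of blowups in Lemma \ref{prescribe} follows the construction of good ideals by Okuma, Watanabe and Yoshida \cite[Section 4]{OWY}. Lemma \ref{complete} is modeled on the fact that a numerical semigroup maximal with a given odd Frobenius number is symmetric \cite{FGH}.

\section{Canonical modules and gluing}

For a finite extension $S\subseteq S'$ we write $\Tr:\omega_{S'}\to\omega_S$ for the map dual to the inclusion.

\begin{lem}\label{glue}
Let $A\subseteq B\subseteq C$ be finite ring extensions, where $A$ is a Gorenstein local or $^*$local ring and $C$ is a maximal Cohen-Macaulay $A$-module. Assume that $\omega_C$ is identified with an ideal $\cc$ of $C$ that has height one and is contained in $B$. Let $\rho$ be the image of $1$ under the connecting map $C=\Hom_C(\cc,\omega_C)\to\omega_{C/\cc}$. Then $\rho$ generates $\omega_{C/\cc}$, and the identification $\omega_C=\cc$ extends to an identification
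$$\omega_B=\{h\in C\mid \Tr(h\rho)=0 \text{ in } \omega_{B/\cc}\}.$$
In the graded case the two identifications have the same degree.
\end{lem}

\begin{proof}
Apply $\Hom_A(-,\omega_A)$ to the inclusions $\cc\subseteq C$ and $\cc\subseteq B$. Since $\Hom_A(\cc,\omega_A)=\Hom_C(\cc,\omega_C)=C$ and $\Ext^1_A(C,\omega_A)=0$, we obtain exact sequences
$$0\to\omega_C\to C\to\omega_{C/\cc}\to0\qquad\text{and}\qquad 0\to\omega_B\to C\to\omega_{B/\cc}.$$
By naturality, the last map is the composite of $C\to\omega_{C/\cc}$ with $\Tr$.
\end{proof}

The gluing we use most often is the identification of the sides of a decagon that produces a torus.

\begin{dis}\label{graph}
Let $k$ be a field and consider the closed walk
$$(w_1,\ldots,w_{10})=(1,2,3,1,4,2,1,3,2,4),$$
indexed modulo $10$, in the graph with edges $12,13,14,23,24$. It traverses every edge exactly once in each direction. Let $\Pi$ and $\Gamma$ be the unions of lines whose homogeneous coordinate rings are the Stanley-Reisner rings of the decagon and of this graph:
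\begin{align*}
k[\Pi]&=k[T_1,\ldots,T_{10}]/(T_iT_j\mid i-j\not\equiv0,\pm1 \bmod 10),\\
k[\Gamma]&=k[V_1,\ldots,V_4]/(V_3V_4,\,V_1V_2V_3,\,V_1V_2V_4).
\end{align*}
Setting $V_j=\sum_{w_i=j}T_i$ defines a finite extension $k[\Gamma]\subseteq k[\Pi]$. The corresponding morphism $\phi:\Pi\to\Gamma$ maps two lines isomorphically onto each line of $\Gamma$.

Since the graph is connected, $k[\Gamma]$ is Cohen-Macaulay. Its Hilbert series is $(1+2s+2s^2)/(1-s)^2$, so $H^1(\OO_\Gamma)\ne0$. The forms $V_1+V_3+V_4$ and $V_2+V_3+V_4$ are independent on each line, hence are a system of parameters.

The curve $\Pi$ is a cycle of lines. Both $\omega_\Pi$ and $\omega_{k[\Pi]}$ are generated by the form $\rho_\Pi$ that equals $d\log(T_{i+1}/T_i)$ on the line with coordinates $T_i,T_{i+1}$. We write $\Pi_0$ for the chain of ten lines obtained from $\Pi$ by separating the branches at the node where $T_1\ne0$.
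\end{dis}

\begin{lem}\label{trace}
With notation as in Discussion $\ref{graph}$, we have$:$
\begin{enumerate}
\item $\{h\in k[\Pi]\mid\Tr(h\rho_\Pi)=0\}=k[\Gamma]$.
\item The $\OO_\Gamma$-module $\phi_*\OO_{\Pi_0}/\OO_\Gamma$ is torsion-free.
\end{enumerate}
\end{lem}

\begin{proof}
Say that the index $i$ {\em links} the edges $w_{i-1}w_i$ and $w_iw_{i+1}$. By inspection, any two edges at a vertex $j$ are joined by a sequence of links $i$ with $w_i=j$ and $i\ne1$.

The two lines over a line of $\Gamma$ have opposite orientations. Hence $\Tr(h\rho_\Pi)=0$ if and only if, over each line of $\Gamma$, the two restrictions of $h$ agree. This holds for $h\in k[\Gamma]$. Conversely, suppose that it holds for $h$. Then corresponding mixed monomials on the two lines have the same coefficient in $h$. By the linking property, the coefficient of $T_i^n$ in $h$ depends only on $n$ and $w_i$. Thus $h\in k[\Gamma]$, which proves (1).

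A rational function on $\Gamma$ that is regular on $\Pi_0$ above a vertex is regular on each line through that vertex. By the linking property it takes the same value there on all these lines. The lines are coordinate axes, so the function is regular on $\Gamma$. At the other points (2) is clear.
\end{proof}

\section{Quasi-Gorenstein extended Rees algebras that are not Gorenstein}

Let $k$ be any field. We define monomials $m_i$ and monomial valuations $v_i$ on $k[x,y,z]$, indexed modulo $10$, by the following table, in which $e_i=v_i(xyz)$.
{\small
$$
\begin{array}{c|cccccccccc}
i&1&2&3&4&5&6&7&8&9&10\\ \hline
m_i&y^{36}&xy^{28}&x^2y^{21}&x^3y^{15}&x^4y^{10}&x^5y^6&x^6y^3&x^7y&x^8&z^5\\
v_i(x)&8&7&6&5&4&3&2&1&5&139\\
v_i(y)&1&1&1&1&1&1&1&1&27&5\\
v_i(z)&27&27&26&24&21&17&12&6&8&36\\
e_i&36&35&33&30&26&21&15&8&40&180
\end{array}
$$}
One has
\begin{equation}\label{convex}
v_i(m_j)\ge e_i,\quad\text{with equality if and only if } j\in\{i,i+1\}.
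\end{equation}
Let $K_n$ be the ideal generated by the monomials $m$ with $v_i(m)>ne_i$ for all $i$, and set
$$f_1=m_1+m_4+m_7,\quad f_2=m_2+m_6+m_9,\quad f_3=m_3+m_8,\quad f_4=m_5+m_{10}.$$

\begin{thm}\label{explicit}
Let $R=k[x,y,z]_{(x,y,z)}$ and consider the ideals
$$I=(xyz,f_1,f_2,f_3,f_4)+K_1,\qquad J=(xyz,\ f_1+f_3+f_4,\ f_2+f_3+f_4).$$
Then $J$ is a reduction of the $\m$-primary ideal $I$ with $r_J(I)=2$. The ring $R[It,t^{-1}]$ is quasi-Gorenstein with {\bf a}-invariant $-1$ and is not Cohen-Macaulay.
\end{thm}

\begin{proof}
We view the $v_i$ as linear forms on exponent vectors. Let
$$\sigma=\{(p,n)\in\mathbb R_{\ge0}^3\times\mathbb R\mid v_i(p)\ge ne_i\text{ for all } i\},$$
and let $C\subseteq R[t,t^{-1}]$ be the $R$-algebra spanned by the monomials with exponent in $\sigma$. By the theorems of Hochster and of Danilov and Stanley \cite[Thm.6.3.5]{BH}, $C$ is Cohen-Macaulay and $\omega_C$ is spanned by the monomials in the interior of $\sigma$. Since $v_i(xyz)=e_i$, this says that
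$$\omega_C=xyzt\cdot\cc\cong\cc(-1),\qquad\text{where}\quad \cc=\textstyle\bigoplus_{n\in\Z}K_nt^n=\sqrt{t^{-1}C}.$$

We first compute $C/\cc$. Let $p_i$ be the exponent of $m_i$, and let $\tau_i$ be the triangle with vertices $(1,1,1),p_i,p_{i+1}$. The cones over the segments $[p_i,p_{i+1}]$ cover the boundary of $\mathbb R^3_{\ge0}$, so the cones over the $\tau_i$ cover $\mathbb R^3_{\ge0}$. Suppose that $(p,n)\in\sigma$ and $v_i(p)=ne_i$, and write $p=\lambda q$ with $q\in\tau_j$. Evaluating $v_j$ and $v_i$ gives $\lambda\ge n$ and $n\ge\lambda$, and then (\ref{convex}) gives $p\in n\tau_i$. The segment $[p_i,p_{i+1}]$ lies in a coordinate plane and $p_{i+1}-p_i$ is a primitive vector. Hence each lattice point of $n\tau_i$ is uniquely a sum of $n$ vertices of $\tau_i$. It follows that
$$C/\cc=k[\Pi][T_0],$$
where the variable $T_0$ is the class of $xyzt$ and $T_i$ is the class of $m_it$ for $1\le i\le 10$. The class of $f_jt$ is $V_j$.

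Let $B\subseteq C$ be the preimage of $S=k[\Gamma][T_0]$. We claim that $B=R[It,t^{-1}]$. The element $t^{-1}$ and the three generators of $Jt$ form a homogeneous system of parameters $\mathbf s$ of $C$ whose degrees add up to $2$. Thus
$$\omega_{C/\mathbf sC}\cong(\cc/\mathbf s\cc)(1).$$
The Artinian ring $C/\mathbf sC$ vanishes in negative degrees, so its canonical module vanishes in positive degrees. Hence $K_n=JK_{n-1}+K_{n+1}$ for $n\ge2$. Iterating and using Krull's intersection theorem, we obtain
\begin{equation}\label{skoda}
K_n=JK_{n-1}\quad\text{for } n\ge2 .
\end{equation}
Therefore $B_n=\big((xyz,f_1,\ldots,f_4)^n+K_n\big)t^n\subseteq I^nt^n$ for $n\ge1$. As $B_1=It$, the claim follows.

By Discussion \ref{graph}, the quotient of $S$ by the image of $Jt$ has top degree two. Together with (\ref{skoda}) this gives $I^3=JI^2$ and $I^2\ne JI$.

Now apply Lemma \ref{glue} with $A=R[Jt,t^{-1}]$. The homogeneous generator $\rho$ is a scalar multiple of $\rho_\Pi\wedge dT_0$, so the kernel of $h\mapsto\Tr(h\rho)$ on $C/\cc$ is $S$ by Lemma \ref{trace}. Hence $\omega_B\cong B(-1)$. If $B$ were Cohen-Macaulay, its {\bf a}-invariant would be $r-g+1=0$.
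\end{proof}

The reduction number is as small as possible, because $G(I)$ is Cohen-Macaulay when $I^2=JI$ \cite[Prop.3.1]{VV}. The example is defined over $\Z$, which allows us to move it into any Gorenstein local ring.

\begin{thm}\label{high}
Let $(R,\m)$ be a Gorenstein local ring and let $x_1,\ldots,x_g\in\m$ be a regular sequence with $g\ge3$. Then there is an ideal $I$ with the same radical as $(x_1,\ldots,x_g)$, having a $g$-generated reduction $J$ with $r_J(I)=2$, such that
\begin{equation}\label{shift}
J^i:I^2=I^{i-1}\quad\text{for every } i\in\Z .
\end{equation}
The ring $R[It,t^{-1}]$ is quasi-Gorenstein and is not Cohen-Macaulay.
\end{thm}

\begin{proof}
The last assertion follows from the others, since (\ref{shift}) is (\ref{colon}) with $a=2-g<r-g+1$.

Let $\n=(X_1,\ldots,X_g)$ and let $P$ be the localization of $\Z[X_1,\ldots,X_g]$ at $1+\n$. Its maximal ideals are the $(p,\n)$ with $p$ prime. Define ideals $\mathcal J\subseteq\mathcal I$ of $P$ by writing the generators in Theorem \ref{explicit} in the variables $X_1,X_2,X_3$ and adjoining $X_4,\ldots,X_g$. Map $P$ to $R$ by $X_i\mapsto x_i$, and set $I=\mathcal IR$ and $J=\mathcal JR$.

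Suppose first that $R=k[X_1,\ldots,X_g]_{\n}$ for a field $k$. Up to localization in degree zero, $R[It,t^{-1}]$ is a polynomial ring in $X_4t,\ldots,X_gt$ over the algebra of Theorem \ref{explicit}. So the theorem holds in this case. Moreover the length $\lambda(R/I^n)$ is independent of $k$, since for $g=3$ it equals $\lambda(R/K_n)-\dim_kS_n$.

It follows that the finitely generated abelian groups $P/\mathcal I^n$ are free. Hence $\mathcal I^3=\mathcal J\mathcal I^2+p\mathcal I^3$ for every prime $p$, and $\mathcal I^3=\mathcal J\mathcal I^2$ by Nakayama's lemma. Thus $p$ and the $g$ generators of $\mathcal J$ form a regular sequence in $P_{(p,\n)}$, so the groups $P/\mathcal J^i$ are also finitely generated and free. The image of $\mathcal I^{i+1}$ in $P/\mathcal J^i$ is divisible by every prime and therefore vanishes. Consequently, multiplication by generators $b_1,\ldots,b_s$ of $\mathcal I^2$ defines a map
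$$\mu_i:P/\mathcal I^{i-1}\longrightarrow(P/\mathcal J^i)^s .$$
It is injective modulo every prime, so it is injective with $\Z$-free cokernel.

Now let $R$ be arbitrary. Let $M$ be a finite $P$-module that is $\Z$-free and killed by a power of $\n$. The submodules $0:_M\n^j$ filter $M$ with factors free over $P/\n=\Z$. The Koszul complex of $x_1,\ldots,x_g$ then shows that $\Tor_1^P(M,R)=0$. Hence $\mu_i\otimes_PR$ is injective, which is (\ref{shift}). Likewise $I^2=\mathcal I^2\otimes_PR$, so
$$(I^2/JI)\otimes_Rk=(\mathcal I^2/\mathcal J\mathcal I)\otimes_Pk .$$
The right side is nonzero by the first case. Thus $r_J(I)=2$.
\end{proof}

In these examples $I^r\subseteq J$. In view of Kim's theorem on almost complete intersections, one might hope that this is the only obstruction. A variant of the idealization construction shows that it is not.

\begin{prop}\label{maximal}
Let $k$ be a field and let $1\le e<d$. There is a $d$-dimensional Gorenstein local $k$-algebra $(R,\m)$ with $\depth G(\m)=e$, and a $d$-generated reduction $J$ of $\m$ with reduction number $r$, such that $J^i:\m^r=\m^i$ for every $i\in\Z$.
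\end{prop}

\begin{proof}
Let $R_0=k[[x_1,\ldots,x_d]]$ and $A=R_0[x_1t,\ldots,x_dt,t^{-1}]$, a regular $^*$local ring with $\omega_A\cong A(1-d)$. Let $M$ be the second syzygy of $A/(t^{-1},x_1t,\ldots,x_{d-e+1}t)$. This module is reflexive of depth $e+1$ and becomes projective when $t^{-1}$ is inverted. Its dual $M^\vee$ has projective dimension one. Choose $m$ so large that $N=(M\oplus M^\vee)(-m)$ is generated in degrees between $1$ and $2m$.

Make $B'=A\oplus N\oplus A\epsilon$, with $\deg\epsilon=2m$, into an $A$-algebra by the rules $N\epsilon=0$, $\epsilon^2=0$ and
$$(v,\varphi)(v',\varphi')=(\varphi(v')+\varphi'(v))\epsilon .$$
Let $b_1,\ldots,b_q$ be homogeneous generators of $N\oplus A\epsilon$, of degrees $n_j\ge1$, and set
$$B=B'[Z_1,\ldots,Z_q]/(Z_j^{n_j}-b_j),\qquad\deg Z_j=1,\qquad c=2m+\textstyle\sum(n_j-1).$$
The coefficient of $\epsilon\prod Z_j^{n_j-1}$ is a free generator of the $B$-module $\Hom_A(B,A)$. So $\omega_B\cong B(c+1-d)$. Also $\depth B=e+1$, and $B$ is generated as an $A$-module in degrees at most $c$.

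The $R_0$-algebra $B$ is generated by the regular element $t^{-1}$ and by elements of degree one, and the $Z_j$ are nilpotent. Hence $R=B_0$ is local with maximal ideal $\m=t^{-1}B_1$, and $B=R[\m t,t^{-1}]$. The quasi-Gorenstein ring $R[t,t^{-1}]$ is projective over $R_0[t,t^{-1}]$, so $R$ is Gorenstein. For $J=(x_1,\ldots,x_d)R$ we have $r\le c$, while $a\le r-d+1$ gives $c\le r$. Now apply (\ref{colon}).
\end{proof}

\section{Sufficient conditions in dimension two}

In this section and the next, except in Theorem \ref{main}, $R$ is a complete two-dimensional Gorenstein local ring with total ring of quotients $Q$. Dualizing sheaves of schemes proper and birational over $R$ are regarded as sheaves of fractional ideals, normalized by $\omega_R=R$. Thus $\omega_{Y'}=\omega_Y:\OO_{Y'}$ whenever $Y'\to Y$ is finite and birational.

\begin{dis}\label{sheaf}
Let $J=(x,y)$ be a parameter ideal and let $X$ be its blowup. As $X$ is a hypersurface of degree one in $\mathbb P^1_R$, we have $\omega_X=(J\OO_X)^{-1}$. Suppose that $J$ is a reduction of $I$ with reduction number $r$. Let $Y$ be the blowup of $I$, with $\OO_Y(1)=I\OO_Y$. Since $I^r\OO_X=J^r\OO_Y$ and $H^0(J^i\OO_X)=J^i$ for $i\geq 0$, we have
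$$J^{i+r}:I^r=H^0(\omega_Y(i+1))\quad\text{for every } i\in\Z.$$
So by (\ref{colon}), $R[It,t^{-1}]$ is quasi-Gorenstein with {\bf a}-invariant $a$ if and only if
\begin{equation}\label{geom}
\omega_Y=\OO_Y(a)\qquad\text{and}\qquad H^0(\OO_Y(i))=I^i\ \text{ for every } i\in\Z .
\end{equation}
In that case $Y$ is Cohen-Macaulay. If moreover $a<0$, then $I\subseteq I^{a+2}=J^{r+1}:I^r\subseteq J$, and $G(I)$ is Gorenstein.
\end{dis}

\begin{dis}\label{resol}
We refer to \cite{L1} and \cite{L2} for resolutions of surfaces and their intersection theory. We use Lipman's vanishing theorem \cite[Thm.2.3]{L2}: if $Y$ is normal, projective and birational over a complete two-dimensional normal local domain, then $H^1(\omega_Y)=0$.

Let $\overline R$ be the normalization of $R_{\rm red}$. A {\em resolution} is a regular scheme $Z$, projective and birational over $\overline R$, whose fibers over the maximal ideals are curves. The components of these fibers are the {\em exceptional curves}. The components of $Z$ correspond to the minimal primes $\mathfrak p$ of $R$. Let $Z^\circ$ be the union of those for which $R_{\mathfrak p}$ is a field, and write
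$$\omega_{Z^\circ}=\OO_{Z^\circ}(-\Delta).$$
For an exceptional curve $F$ on $Z^\circ$, let $\delta(F)$ be its coefficient in $\Delta$. For the other exceptional curves set $\delta(F)=\infty$. This number depends only on the valuation $v$ defined by $F$, and we also denote it by $\delta(v)$. If $\pi$ is the blowup of a closed point $p\in Z^\circ$, with exceptional curve $F$, then $\Delta$ is replaced by $\pi^*\Delta-F$. Thus
\begin{equation}\label{blow}
\delta(F)=\operatorname{mult}_p\Delta-1 .
\end{equation}
In particular, if $\Delta$ is zero or a regular curve, then every exceptional curve created by further blowups has $\delta\le0$.

Let $R'$ be the factor of $\overline R$ belonging to a component of $Z^\circ$. Then $\omega_{R'}=\Hom_R(R',R)$ is a divisorial ideal of $R'$. It lies in the conductor $\mathfrak d=R_{\rm red}:\overline R$, and it is a proper ideal unless $R=R'$. Hence, on this component, the non-exceptional part of $\Delta$ is effective, contains every non-exceptional curve over $V(\mathfrak d)$, and is nonzero unless $R=R'$.

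Call $Z$ {\em admissible} if $\Delta\ge0$. Blowing up a closed point of $\Supp\Delta$ preserves admissibility. If $R$ is not regular, we obtain an admissible resolution $Z_{\min}$ by taking the minimal resolution of each singular factor of $\overline R$ and blowing up the closed point of each regular factor. For the regular factors admissibility follows from (\ref{blow}). For the others $\Delta\cdot F\le0$ for all exceptional curves $F$. The exceptional part of $\Delta$ then has the same property, and is effective by negative definiteness.
\end{dis}

The proof of the next result adapts that of \cite[Cor.4.12]{HKU1}. Its hypothesis holds for pseudo-rational rings \cite[Cor.5.4]{LT}, but does not force $R$ to be normal.

\begin{prop}\label{BS}
If $\overline{J^2}\subseteq J$ for every parameter ideal $J$, then $R$ has property {\rm(Q)}.
\end{prop}

\begin{proof}
Let $J=(x,y)$ and $z\in\overline{J^{n+1}}$. For positive integers $i,j$ with $i+j=n+1$ we have
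$$zx^{n-i}y^{n-j}\in\overline{(x^n,y^n)^2}\subseteq(x^n,y^n),$$
so $z\in(x^i,y^j)$. The intersection of these ideals is $J^n$. Thus $\overline{J^{n+1}}\subseteq J^n$.

Suppose that $I$ satisfies (\ref{geom}) with $a\ge0$. Then $\overline I\subseteq J^r:I^r=I^{a+1}\subseteq I$, so $I=\overline J$. By a theorem of Itoh \cite[Thm.1]{I}, an ideal generated by a regular sequence satisfies $J\cap\overline{J^2}=J\overline J$. Hence $I^2=JI$, and $G(I)$ is Cohen-Macaulay.
\end{proof}

\begin{prop}\label{elliptic}
If $R$ is simple elliptic and its exceptional curve $F$ has no null quotient, then $R$ has property {\rm(Q)}.
\end{prop}

\begin{proof}
On the minimal resolution $\Delta=F$ by adjunction. So $\delta(F)=1$, every other exceptional curve on any resolution has $\delta\le0$, and $H^0(\OO_F)=k$ by the vanishing theorem. Suppose that $I$ satisfies (\ref{geom}) with $a\ge0$. We claim that $a\le1$ and $H^1(\omega_Y)=0$.

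Let $\overline Y$ be the normalization of $Y$. We have $H^1(\omega_{\overline Y})=0$ and
\begin{equation}\label{squeeze}
\omega_{\overline Y}\subseteq\omega_Y=I^a\OO_Y\subseteq I^a\OO_{\overline Y}.
\end{equation}
Hence $\delta(v)\ge a\,v(I)$ for every Rees valuation $v$ of $I$. In particular $a\le1$. If $a=1$, or if $a=0$ and $F$ does not define a Rees valuation, then $\delta(v)=a\,v(I)$ for all these $v$. The outer terms of (\ref{squeeze}) then coincide, and the claim follows.

In the remaining case $\omega_Y=\OO_Y$, and $\omega_{\overline Y}$ is the ideal of an integral curve $\overline F\subseteq\overline Y$ with normalization $F$. Since $\overline F$ is defined by a canonical ideal, $\omega_{\overline F}\cong\OO_{\overline F}$. So $\chi(\OO_{\overline F})=0=\chi(\OO_F)$ and $\overline F=F$. Let $F'\subseteq Y$ be the curve defined by $\omega_{\overline Y}$, and let $\phi:F\to F'$ be the induced map. Duality gives $\omega_{F'}=(\OO_Y:\omega_{\overline Y})/\OO_Y=\OO_{\overline Y}/\OO_Y$, hence an exact sequence
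$$0\to\OO_{F'}\to\phi_*\OO_F\to\omega_{F'}\to0 .$$
As $\omega_{F'}$ is torsion-free of rank one, $F'$ is normal and $\phi$ has degree two. The map $H^1(\OO_F)\to H^1(\omega_{F'})$ is a surjection of one-dimensional spaces, so $H^1(\OO_{F'})\to H^1(\OO_F)$ is zero. Since $\phi$ is not a null quotient, $H^1(\OO_Y)=H^1(\OO_{F'})=0$. This proves the claim.

The Koszul sequence $0\to\OO_Y(a)\to\OO_Y(a+1)^2\to\OO_Y(a+2)\to0$ now gives $I^{a+2}=JI^{a+1}$. If $r\le1$, then $G(I)$ is Cohen-Macaulay. Otherwise $a=1$ and $r=2$, so $J:I^2=I$ by (\ref{colon}). For $r=2$ this equality implies that $G(I)$ is Gorenstein \cite[Cor.3.10]{HKU1}.
\end{proof}

\begin{remark}\label{chartwo}
If $\operatorname{char}k\ne2$, the trace splits $\OO_{F'}\to\phi_*\OO_F$ for every morphism $\phi$ of degree two onto a regular curve. So $F$ has no null quotient. If $k$ is perfect of characteristic two, then $F$ is a torsor under an elliptic curve of the form $\mathcal E^{(2)}$. Its quotient by the kernel of the Verschiebung $\mathcal E^{(2)}\to\mathcal E$ is a null quotient. Indeed, the induced map on $H^1(\OO)$ is the differential of the dual isogeny, which is the Frobenius.
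\end{remark}

\section{Self-dual extensions and the classification}

We show that every other two-dimensional ring fails to have property (Q). For a parameter ideal $J=(x,y)$ with blowup $X$, let $\eta$ be the generic point of the closed fiber $\mathbb P^1_k$ of $X$, and set
$$T=y/x,\qquad D=\OO_{X,\eta}=R[T]_{\m R[T]},\qquad W=\omega_{X,\eta}=x^{-1}D .$$
The ring $D$ is a one-dimensional Gorenstein local ring with total ring of quotients $Q$. For a fractional ideal $M$ of $D$ we write $M^*=W:_QM$, so that $M^{**}=M$. A finite extension $D\subseteq\Lambda\subseteq Q$ is {\em self-dual} if $\Lambda^*=\Lambda$.

Let $\overline D$ be the integral closure of $D$ in $Q$ and let $\rr$ be its Jacobson radical. The maximal ideals of $\overline D$ correspond to the Rees valuations of $J$. If $R$ is reduced, then $\overline D^{\,*}$ is the fractional ideal of $\overline D$ that has order $\delta(v)$ at each Rees valuation $v$.

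\begin{lem}\label{test}
Let $\Lambda$ be self-dual. Let $j:U\to X$ be the inclusion of the punctured spectrum of $R$, and let $\mathcal A\subseteq j_*\OO_U$ be the sheaf of sections whose germ at $\eta$ lies in $\Lambda$. Then $\mathcal A$ is coherent. If $R$ has property {\rm(Q)}, then$:$
\begin{enumerate}
\item $H^1(X,\mathcal A)=0$.
\item $x\Lambda=\mathfrak bD$ for some ideal $\mathfrak b$ of $R$ containing $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is Cohen-Macaulay, a section of $j_*\OO_U$ lies in $\omega_X$ if its germ at $\eta$ does. Hence $\mathcal A\subseteq\omega_X$ is coherent and $\omega_X:\mathcal A=\mathcal A$. Thus $Y=\Spec_X\mathcal A$ satisfies $\omega_Y=\OO_Y$. The ideal $J\OO_Y$ is ample. So for suitable $n$ the ideal $I=H^0(J^n\OO_Y)$ satisfies $I^i=H^0(J^{ni}\OO_Y)$ for $i\geq 0$, has blowup $Y$, and has $(x^n,y^n)$ as a reduction. By (\ref{geom}), $R[It,t^{-1}]$ is quasi-Gorenstein with $a=0$.

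If (Q) holds, this ring is Cohen-Macaulay, so the reduction number is $a+1=1$. Hence $I^{2i}=x^{ni}I^i+y^{ni}I^i$ for $i\ge1$. The \v Cech complex of the two standard charts now gives (1).

The sequences $0\to (J\OO_Y)^{i-1}\to(J^i\OO_Y)^{\oplus 2}\to J^{i+1}\OO_Y\to0$ then show that $H^1(J^i\OO_Y)=0$ and $H^0(J^{i+1}\OO_Y)=J^i\mathfrak b$ for $i\ge0$, where $\mathfrak b=H^0(J\OO_Y)$. For large $i$ these sections generate the $\OO_X$-module $J^{i+1}\mathcal A$. Localizing at $\eta$ gives (2).
\end{proof}

To construct self-dual extensions we need parameter ideals with controlled Rees valuations.

\begin{lem}\label{prescribe}
Let $Z$ be an admissible resolution. Let $\Phi\subseteq\Supp\Delta$ be a reduced union of exceptional curves, possibly empty, whose singular points lie on no other exceptional curve and on no other component of $\Delta$. Let $\phi:\Phi\to\Phi'$ be a finite surjective $k$-morphism onto a reduced projective curve. Then, after blowups of $Z$ that leave $\Phi$ unchanged, there is a parameter ideal $J=(x,y)$ with $J\OO_Z$ invertible such that$:$
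\begin{enumerate}
\item The components of $\Phi$ define Rees valuations of $J$, and every other Rees valuation has $\delta=0$ or $\delta=\infty$.
\item The restriction of $y/x$ to $\Phi$ is $\psi\circ\phi$ for a finite morphism $\psi:\Phi'\to\mathbb P^1_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of the non-exceptional curves that lie in $\Supp\Delta$ or over $V(\mathfrak d)$. Recall that $\Sigma\cap Z^\circ\subseteq\Supp\Delta$. On each component of $\Phi'$ choose a regular closed point whose preimages are regular points of $\Phi$ lying neither on $\Sigma$ nor on another exceptional curve. Let $\qq'$ be the sum of these points and set $\qq=\phi^*\qq'$.

We first choose an element $f\in\m R_{\rm red}$. Let $E$ be an effective exceptional divisor with $-E$ ample. For a fixed large $m$ and all large $n$ we have $H^0(\OO_Z(-nE-m\Sigma))\subseteq\mathfrak d$. By Serre vanishing, this sheaf has a section $f_0$ that does not vanish at the singular points of $\Phi$ and cuts out $\qq$ on $\Phi$ near $\Supp\qq$. Choose $h\in\m$ vanishing on no component of $\Sigma$ or of $Z$, and set $f=f_0+h^l$ with $l\gg0$. Write $\operatorname{div}f=E_f+C$, where $E_f$ is the exceptional part. Then $C$ has no component in common with $\Sigma$, misses the singular points of $\Phi$, and cuts out $\qq$ on $\Phi$ near $\Supp\qq$.

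Next we blow up, repeatedly, the points of $C\cap\Supp\Delta$ outside $\Supp\qq$. Each step replaces $\Delta$ by $\pi^*\Delta-F$ and $C$ by $\pi^*C-\mu F$ with $\mu>0$. It therefore lowers the intersection number $C\cdot\Delta$, and the process stops. In the same way we separate $C$ from $\Sigma$ on the components outside $Z^\circ$. We now have
\begin{equation}\label{apart}
C\cap\Supp\Delta=\Supp\qq,\qquad C|_\Phi=\qq,\qquad C\cap\Sigma=\emptyset .
\end{equation}

Set $\mathcal L_n=\OO_Z(nC-\Sigma-\Phi)$. The scheme $C$ is finite over $R$, hence affine. So the maps $H^1(\mathcal L_{n-1})\to H^1(\mathcal L_n)$ of Noetherian modules are surjective. For $n\gg0$ they are bijective, and then $H^0(\mathcal L_n)\to H^0(\mathcal L_n|_C)$ is surjective.

Let $P_n$ be the space of functions in $H^0(\OO_{\Phi'}(n\qq'))$ whose pullback vanishes on the scheme $\Sigma\cap\Phi$. The obstruction to extending such a pullback to a section of $\OO_Z(nC-\Sigma)$ is an $R$-linear map $P_n\to H^1(\mathcal L_n)$. The images of these maps form an ascending chain in $\varinjlim H^1(\mathcal L_n)$, so they stabilize. For $n\gg0$, the space $P_n$ contains a function $\psi$ with polar divisor $n\qq'$. After subtracting an element of $P_{n-1}$, we may assume that $\psi\circ\phi$ extends to a section $T$ of $\OO_Z(nC-\Sigma)$. This section generates $\OO_Z(nC)$ at the points of $\qq$. After adding a section of $\mathcal L_n$, we may assume that it does so at every closed point of $C$.

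The function $f^nT\in\overline R$ vanishes on $\Sigma$ and on the exceptional curves, so it lies in $\sqrt{\mathfrak d}$. Replacing $f^n$, $T$ and $\psi$ by their powers with a common exponent, we may assume that $f^nT\in R_{\rm red}$. Let $x,y\in R$ be lifts of $f^n$ and $f^nT$. Then $(x,y)\OO_Z=\OO_Z(-nE_f)$. So $J=(x,y)$ is a parameter ideal, and its Rees valuations are given by the exceptional curves that meet $C$. Now (1) follows from (\ref{apart}).
\end{proof}

\begin{prop}\label{fold}
With notation as in Lemma $\ref{prescribe}$, assume that $R$ is reduced and that every component of $\Phi$ has $\delta=1$. Let $\rho$ be the generator of $\omega_Z(\Delta)|_\Phi=\omega_\Phi(\Delta-\Phi)$ given by the section $1$. Suppose that$:$
\begin{enumerate}
\item $\phi$ has degree two over each component of $\Phi'$, and $\Tr(\rho)=0$.
\item $\phi_*\OO_\Phi/\OO_{\Phi'}$ is torsion-free, and $H^1(\OO_{\Phi'})\ne0$.
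\end{enumerate}
Then $R$ does not have property {\rm(Q)}.
\end{prop}

\begin{proof}
Choose $J$ and $\psi$ as in Lemma \ref{prescribe}. Then $\cc=\overline D^{\,*}$ is an ideal of $\overline D$, and $\overline D/\cc$ is the ring $k(\Phi)$ of rational functions on $\Phi$. Let $\Lambda\subseteq\overline D$ be the preimage of $k(\Phi')$. It contains $D$ by part (2) of Lemma \ref{prescribe}. The map $h\mapsto\Tr(h\rho)$ is a surjection from the $k(\Phi')$-module $k(\Phi)$, which is free of rank two, onto a free module of rank one. It kills $1$, so its kernel is $k(\Phi')$. By Lemma \ref{glue}, $\Lambda$ is self-dual.

Sections of the sheaf $\mathcal A$ of Lemma \ref{test} are integral over $\OO_X$, hence regular on $Z$. Restricting them to $\Phi$ defines a map $\mathcal A\to\psi_*\phi_*\OO_\Phi$ whose image at $\eta$ is $k(\Phi')$. By torsion-freeness the image lies in $\psi_*\OO_{\Phi'}$, and the cokernel there has finite support. Since $H^2$ vanishes on $X$, the module $H^1(\mathcal A)$ maps onto $H^1(\OO_{\Phi'})\neq0$. Now apply Lemma \ref{test}.
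\end{proof}

For larger values of $\delta$ we replace gluing by a maximality argument.

\begin{lem}\label{complete}
Let $J=(x,y)$ be a parameter ideal with $x=z^2$ for some $z\in R$. Assume that every Rees valuation of $J$ has $\delta=0$ or $2\le\delta\le\infty$. Then every ring $\Lambda_0$ with $D\subseteq\Lambda_0\subseteq(D+\rr)\cap W$ is contained in a self-dual extension of $D$.
\end{lem}

\begin{proof}
The rings and modules between $D$ and $W$ are unaffected by completion, so we replace the excellent ring $D$ by its completion. Then $Q=\prod Q_v$, $\overline D=\prod V_v$ and $\rr=\prod\rr_v$, with one factor for each Rees valuation $v$. If $\delta(v)<\infty$, then $V_v$ is a discrete valuation ring and $\rr_v^{\delta(v)}$ is the largest $V_v$-submodule of $Q_v$ contained in $W$. If $\delta(v)=\infty$, then $\rr_v$ contains the nilradical of $Q_v$, which is not a finite $D$-module. Therefore
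\begin{equation}\label{notin}
\rr_v\not\subseteq W\quad\text{whenever } \delta(v)\ne0 .
\end{equation}
Let $V$ be the product of the $V_v$ with $\delta(v)=0$. Let $Q'$ and $\rr'$ be the products of the remaining $Q_v$ and $\rr_v$. We may assume that $Q'\ne0$, since otherwise $\overline D$ is self-dual.

Choose a ring $\Lambda$ maximal subject to $\Lambda_0+V\subseteq\Lambda\subseteq(D+\rr+V)\cap W$. Then $\Lambda=\Lambda'\times V$, where $(\Lambda',\n)$ is a complete local subring of $Q'$ with the same residue field $K$ as $D$. Moreover $\Lambda^*=\omega\times V$, where $\omega\supseteq\Lambda'$ is a canonical module of $\Lambda'$. By (\ref{notin}), $\Lambda'$ is not a discrete valuation ring, so $\Lambda_1=\Lambda':_{Q'}\n=\n:_{Q'}\n$ is a ring. Consider the finite $K$-algebra $E=\Lambda_1/\n$. The maximality of $\Lambda$ gives:
\begin{equation}\label{max}
\text{if $\alpha\in\Lambda_1$ is nilpotent in $E$ and $\alpha^i\in\omega$ for all $i\ge1$, then $\alpha\in\n$.}
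\end{equation}

We claim that $E$ is local with residue field $K$, and that its maximal ideal $\mathfrak p$ satisfies $\mathfrak p^3=0$. By (\ref{max}), the natural map $E\to(\omega:\n)/\omega\cong K$ is injective on every subspace of square zero. So such a subspace has dimension at most one.

Each primitive idempotent of $E$ lifts to an idempotent $e\in\Lambda_1$. Since $e\n\subseteq\n\subseteq W$, (\ref{notin}) shows that the torsion $\Lambda'$-module $e\rr'/e\n$ is nonzero. A nonzero element of its socle is represented by an element of $\Lambda_1\cap e\rr'$ outside $\n$, and so gives a nonzero nilpotent of $eE$. Thus no local factor of $E$ is a field. The socle of $E$ therefore has square zero, and hence dimension one. So $E$ is local with residue field $K$. If $\mathfrak p^m\ne0=\mathfrak p^{m+1}$ with $m\ge3$, then $\mathfrak p^{m-1}$ would have square zero and dimension at least two. This proves the claim.

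Suppose that $\omega\ne\Lambda'$. We find $\alpha\in(\Lambda_1\cap\omega)\setminus\Lambda'$ with $\alpha^2\in\omega$. If $\n\omega\not\subseteq\Lambda'$, choose $\alpha\in\n\omega\setminus\Lambda'$ with $\n\alpha\subseteq\Lambda'$. Then $\alpha^2\in\alpha\n\omega\subseteq\omega$. If $\n\omega\subseteq\Lambda'$, we use the module $L_0=z^{-1}D$, which satisfies $L_0^*=L_0$. By the modular law, $L=(L_0\cap\Lambda^*)+\Lambda$ also satisfies $L^*=L$. Hence $L\ne\Lambda$, and there is an element $\alpha\in(L\cap\omega)\setminus\Lambda'$. We have $\Lambda'\alpha=D\alpha+\n\alpha\subseteq L$, so $\Lambda'\alpha^2\subseteq LL^*\subseteq W$. Again $\alpha^2\in\omega$.

Subtracting an element of $\Lambda'$ preserves these properties of $\alpha$, so we may assume that its image lies in $\mathfrak p$. Then $\alpha^i\in\n$ for $i\ge3$, contradicting (\ref{max}). Thus $\Lambda^*=\Lambda$.
\end{proof}

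\begin{prop}\label{deep}
If $R$ is not reduced, or if some admissible resolution contains an exceptional curve $F$ with $\delta(F)\ge2$, then $R$ does not have property {\rm(Q)}.
\end{prop}

\begin{proof}
If $R$ is not reduced, apply Lemma \ref{prescribe} with $\Phi=\emptyset$. Otherwise blow up a point of $F$, and then repeatedly a point where $F$ meets the newest exceptional curve. By (\ref{blow}) the values of $\delta$ on the new curves increase strictly. We obtain a regular curve $\Phi$ with $\delta(\Phi)\ge5$, and we apply Lemma \ref{prescribe} with $\phi$ the identity. In both cases we get a parameter ideal $(x,y)$ whose Rees valuations have $\delta=0$ or $\delta\ge5$, and for which $\rr^4\not\subseteq W$.

Write $D_N$ and $W_N$ for the objects attached to $(x^N,y^N)$. The ring $\overline D$ does not depend on $N$. For $b\in R_{xy}$, let $[b]$ be its class in $H^2_{\m}(R)=R_{xy}/(R_x+R_y)$. Notice that $[bT^i]=0$ for $|i|\gg0$. We claim that
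\begin{equation}\label{member}
b\in W_N\iff b\in x^{-N}R[T^{\pm N}]\iff[bT^{Ni}]=0\ \text{ for every } i\in\Z .
\end{equation}
It suffices to treat $N=1$. The first equivalence holds because $R[T^{\pm1}]/(x)=(R/(x,y))[T^{\pm1}]$ has only one associated prime. Also $[T^i/x]=0$ for all $i$. If $b\notin x^{-1}R[T^{\pm1}]$, then for some $s\ge0$ we have $x^sb=\sum c_iT^i/xy$ with $c_i\in R$ and some $c_l\notin(x,y)$. Then $[x^sbT^{-l}]=[c_l/xy]\ne0$. This proves (\ref{member}). In particular $W\cap R_{xy}\subseteq W_N$.

Since $\rr^4\not\subseteq W$, some finite extension of $D$ in $\overline D$ has Jacobson radical $\mathfrak a$ with $\mathfrak a^4\not\subseteq W$. High powers of $\mathfrak a$ lie in $W$. Let $j\ge2$ be maximal with $\mathfrak a^{2j}\not\subseteq W$, so that $\mathfrak a^{3j}\subseteq W$. Choose $\beta,\gamma\in\mathfrak a^j$ with $\beta\gamma\notin W$. Multiplying by units of $D$, we may assume that $\beta,\gamma\in R_{xy}$ and $[\beta\gamma]\ne0$. Choose $p>0$ such that $[bT^i]=0$ whenever $|i|\ge p$ and $b\in\{\beta,\gamma,\beta^2,\beta\gamma,\gamma^2\}$. Set
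$$N=6p,\qquad\beta_i=\beta T^{ip},\qquad\gamma_i=\gamma T^{-ip}\qquad(i=1,2).$$
By (\ref{member}), every monomial in $\beta_1,\beta_2,\gamma_1,\gamma_2$ lies in $W_N$, except that
$$\beta_1\gamma_1=\beta_2\gamma_2=\beta\gamma\notin W_N .$$
For an integer $m$ put
$$\xi_1=\beta_1+T^{Nm}\gamma_2,\qquad\xi_2=\beta_2-T^{Nm}\gamma_1 .$$
The two exceptional monomials cancel in $\xi_1\xi_2$. Hence $D_N[\xi_1,\xi_2]\subseteq(D_N+\rr)\cap W_N$. By Lemma \ref{complete}, this ring lies in a self-dual extension $\Lambda$ of $D_N$.

Write the elements $x^N\beta_i$ and $x^N\gamma_i$ as Laurent polynomials in $T^N$ over $R$. Take $m$ so large that the two summands of each $x^N\xi_i$ involve no common power of $T^N$. If $R$ has property (Q), then $x^N\Lambda=\mathfrak bD_N$ as in Lemma \ref{test}. A Laurent polynomial lies in $\mathfrak bD_N$ only if all its coefficients lie in $\mathfrak b$. Hence $\beta_1,\gamma_1\in\Lambda$, and $\beta\gamma\in\Lambda\subseteq W_N$. This is a contradiction.
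\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
Let $(R,\m)$ be a Gorenstein local ring of dimension $d>0$. Then $R$ has property {\rm(Q)} if and only if one of the following holds$:$
\begin{enumerate}
\item $d=1$.
\item $d=2$ and $\overline{J^2}\subseteq J$ for every parameter ideal $J$.
\item $d=2$, $\widehat R$ is simple elliptic, and its exceptional curve has no null quotient.
\end{enumerate}
\end{thm}

\begin{proof}
The case $d=1$ is \cite[Cor.4.5]{HKU1}, and the case $d\ge3$ is Theorem \ref{high}. Let $d=2$. Neither (Q) nor (2) is affected by completion, so we may assume that $R$ is complete. Conditions (2) and (3) are sufficient by Propositions \ref{BS} and \ref{elliptic}.

Conversely, suppose that $R$ has property (Q). Regular rings satisfy (2), so we may assume that $R$ is not regular. By Proposition \ref{deep} and (\ref{blow}), $R$ is reduced, and on every admissible resolution $\Delta$ has multiplicity at most two at each closed point.

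Suppose that $\Delta$ has a point of multiplicity two on $Z_{\min}$. Blowing it up produces a regular curve with $\delta=1$ that meets the rest of $\Delta$ at some point $p$. Thus $\Delta$ has exactly two branches at $p$, both regular and with coefficient one. They are transversal, since otherwise blowing up $p$ would create a point of multiplicity three. Blowing up such a crossing produces two new crossings, and a branch of any other curve passes through at most one of them. So after finitely many blowups we may assume that no further exceptional curve passes through $p$.

Now blow up $p$, and then nine more times a crossing of the newest curve with the strict transform of a fixed one of the two branches. The reduced fiber $\Phi$ over $p$ is a chain of ten projective lines over the residue field $k(p)$, each with $\delta=1$. It meets the rest of $\Delta$ transversally in one $k(p)$-rational point at each end. Identify $\Phi$ with the chain $\Pi_0$ of Discussion \ref{graph} over $k(p)$, so that these two points lie over the separated node. Every generator of $\omega_\Phi(\Delta-\Phi)$ is a $k(p)$-multiple of $\rho_\Pi$. By Discussion \ref{graph} and Lemma \ref{trace}, the map $\Pi_0\to\Gamma$ satisfies the hypotheses of Proposition \ref{fold}. This contradicts (Q).

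Therefore, on $Z_{\min}$, the divisor $\Delta$ is zero or a regular curve. Suppose that it has no exceptional component. Then $\delta(v)\le0$ for every Rees valuation $v$ of every parameter ideal $J=(x,y)$. Hence $\overline D\subseteq\overline D^{\,*}\subseteq x^{-1}D$, and
$$\overline{J^2}\subseteq x^2\overline D\cap R\subseteq xD\cap R=J .$$
This is condition (2).

Finally, suppose that $\Delta$ contains an exceptional curve $F$. Let $Z'$ be the component of $Z_{\min}$ containing $F$, and let $R'$ be the corresponding factor of $\overline R$. By the vanishing theorem, the local ring $R'$ maps onto $H^0(\OO_{\Delta\cap Z'})$. So the regular curve $\Delta\cap Z'$ is connected and equals $F$. It has no non-exceptional part, so $R=R'$ by Discussion \ref{resol}, and $Z_{\min}$ is the minimal resolution. Another exceptional curve meeting $F$ would have positive intersection with $\Delta$, contrary to minimality. Thus $F$ is the whole exceptional locus, and $\omega_F\cong\OO_F$ by adjunction. So $R$ is simple elliptic.

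If $F\to F'$ were a null quotient, then $\Tr:H^0(\omega_F)\to H^0(\omega_{F'})$ would vanish by Serre duality. Since $F'$ is normal, Proposition \ref{fold} would apply with $\Phi=F$ and contradict (Q). Hence (3) holds.
\end{proof}

The proof shows that $k[[x,y,z]]/(xy)$ has property (Q), whereas $k[[x,y,z]]/(xyz)$ and $k[[x,y,z]]/(z^2)$ do not. By Remark \ref{chartwo}, the ring $k[[x,y,z]]/(x^3+y^3+z^3)$ has property (Q) for $k=\mathbb C$ but not for $k=\mathbb F_2$. In the latter case there is a particularly small counterexample.

\begin{exam}
Let $R=\mathbb F_2[[x,y,z]]/(x^3+y^3+z^3)$, $I=(x^2,y^2,z^2,xyz)$ and $J=(x^2,y^2)$. The ring $C=R[\m^2t,t^{-1}]$ is the second Veronese subring of $R[\m t,t^{-1}]$, which is Gorenstein with {\bf a}-invariant $1$. So $C$ is Cohen-Macaulay with canonical ideal $\cc=\bigoplus\m^{2n+1}t^n$.

The ring $C/\cc$ is the second Veronese subring of the coordinate ring of the Fermat cubic. It has rank two over the normal subring $S=\mathbb F_2[x^2,y^2,z^2]$. The cubic is supersingular, so $\Tr(\rho)=0$, and the kernel of $h\mapsto\Tr(h\rho)$ is $S$. Since $\m^3\subseteq I$ and $\m^5=J\m^3$, the preimage of $S$ in $C$ is $R[It,t^{-1}]$. This ring is therefore quasi-Gorenstein with $a=0$ by Lemma \ref{glue}. It is not Cohen-Macaulay, because $z^4\in I^2\setminus JI$ shows that $r_J(I)>a+1$.
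\end{exam}

\end{document}
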